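\documentclass[letterpaper,11pt]{article}
\usepackage[in]{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{parskip}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{observation}[lemma]{Observation}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathop{\mathrm{E}}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dv}{d_{\mathrm{var}}}
\newcommand{\qfo}{q_{\mathrm{fo}}}
\newcommand{\qna}{q_{\mathrm{na}}}
\newcommand{\ssa}{\sigma_{\mathrm{sa}}}
\newcommand{\sad}{\sigma_{\mathrm{ad}}}
\newcommand{\sna}{\sigma_{\mathrm{na}}}
\newcommand{\tO}{\widetilde{O}}
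\newcommand{\tT}{\widetilde{\Theta}}
\newcommand{\Uni}{\mathbf{Uni}}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{The Query Complexity of Every Label-Invariant Property\\ in the Huge Object Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Huge Object model of Goldreich and Ron, a test receives samples from a distribution over $\{0,1\}^n$ and pays for each bit that it reads from them. Adar and Fischer found a hierarchy of adaptivity notions in this model, and separated its levels exponentially using specially built properties. We study the model and its hierarchy for label-invariant properties, the classical subject of distribution testing.

We characterize the sample complexity $s$ and the fully adaptive query complexity $q$ of \emph{every} label-invariant property by a condition on moments. The characterization holds up to factors polylogarithmic in the complexity and polynomial in $1/\eps$, and up to a constant factor in the proximity parameter $\eps$. With this slack, it answers the question that Goldreich and Ron posed as a key challenge of the model. The optimal complexity is attained by a forward-only test, so the entire memory hierarchy collapses for these properties.

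We also find the largest possible gaps. It always holds that $q=\tO(s\cdot\min\{n^{1/3},s^{1/2}\})$, and there is always a non-adaptive test with $\tO(q^{9/7})$ queries. All three exponents are optimal: testing uniformity over an unknown set of $m$ strings takes $\tT(\min\{m,n^{1/3}m^{2/3}\})$ adaptive queries and $\tT(\min\{m,nm^{2/3}\})$ non-adaptive ones.
\end{abstract}

\section{Introduction}

A distribution test \cite{BFR} uses independent samples to decide whether an unknown distribution has a given property or is far from having it. Much of the theory concerns \emph{label-invariant} properties, which depend only on the multiset of probabilities. Uniformity, support size and entropy all give properties of this kind. For them, the useful information in a sample sequence is its pattern of equalities.

Goldreich and Ron \cite{GR} introduced the \emph{Huge Object model} for situations in which samples are too long to be read. Each sample is a string in $\{0,1\}^n$, the test pays for the bits it queries, and distributions are compared in the earth mover's distance. The pattern of equalities is now expensive. Two strings that differ in one coordinate are distinct elements of the support, but it takes about $n$ queries to tell them apart.

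A test with $s$ samples can always be run with $ns$ queries. How much of the factor $n$ is needed? Goldreich and Ron asked, as a ``key challenge'' \cite[Section 1.3]{GR}, which label-invariant properties have query complexity nearly equal to their sample complexity. For properties closed under arbitrary mappings of the labels, they bounded the query complexity in terms of the sample complexity in the \emph{classical} model. They asked whether the sample complexity in the Huge Object model can be used instead, and made partial progress on this.

They also showed that a gap can occur. Uniformity over an unknown set of $m$ strings is testable with $O(m^{2/3})$ samples \cite{BC,DKS} and with $\tO(m)$ queries, and for $n\ge m$ it requires $m^{1-o(1)}$ queries. Canonne, Sen and Yang \cite{CSY} later sharpened this lower bound. To our knowledge, the dependence on $n$ was not known even for this property.

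\subsection{Adaptivity for label-invariant properties}

Adar and Fischer \cite{AF} observed that adaptivity comes in degrees in this model. A \emph{forward-only} test never returns to a sample after moving to the next one. A test with weak or strong \emph{$k$-memory} has access to $k$ samples at a time, and a \emph{fully adaptive} test is unrestricted. They proved exponential separations along this hierarchy, using properties in which one sample encodes a location to be read in another.

Symmetry rules out gaps of this size. For properties invariant under permutations of the coordinates, which include the label-invariant ones, Chakraborty, Fischer, Ghosh, Mishra and Sen \cite{CFG23} proved that adaptivity gives at most a quadratic saving. Within the label-invariant class, the largest gap that we know of in earlier work is a factor of $\log\eps^{-1}$, found by Adar, Fischer and Levi \cite{AFL} for support size.

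One might expect memory to be especially useful here. A test that can revisit its samples may first look for likely collisions, and only then pay $n$ queries to confirm each of them. We show that no such strategy saves more than a polylogarithmic factor over a forward-only test, for any label-invariant property. Forward-only tests, on the other hand, can be polynomially better than non-adaptive ones, and the largest exponent of this gap is exactly $9/7$. The collapse and the upper bound on the gap both come from a characterization of the query complexity of every label-invariant property.

\subsection{Organization of the paper}

Section \ref{sec:prelim} defines the models and the parameter that appears in the characterization. Section \ref{sec:overview} presents the results informally and explains the methods, and Section \ref{sec:tools} collects technical tools. The upper and lower bounds are proved in Sections \ref{sec:upper} and \ref{sec:lower}. Section \ref{sec:compare} derives the relations between the models, and Section \ref{sec:uni} shows that they are tight.

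\section{Foundational preliminaries}\label{sec:prelim}

\subsection{Distances and properties}

For $x,y\in\{0,1\}^n$, let $d(x,y)$ be the fraction of coordinates in which they differ. For distributions, the \emph{earth mover's distance} $d(P,Q)$ is the minimum of $\E[d(x,y)]$ over all couplings of $P$ and $Q$. It is at most the variation distance $\dv(P,Q)$. For a map $f$, we write $f(P)$ for the distribution of $f(x)$ when $x\sim P$.

\begin{definition}[Label-invariant property]
A \emph{property} is a non-empty compact set $\cP$ of distributions over $\{0,1\}^n$. It is \emph{label-invariant} if $f(P)\in\cP$ for every $P\in\cP$ and every bijection $f$ of $\{0,1\}^n$. It is \emph{closed under mapping} if this holds for every $f:\{0,1\}^n\to\{0,1\}^n$.
\end{definition}

Throughout the paper $\cP$ is label-invariant and $0<\eps\le\frac12$.

\subsection{The testing models}

An \emph{$\eps$-test} for $\cP$ queries bits of independent samples from an input distribution $Q$. It accepts with probability at least $\frac23$ if $Q\in\cP$, and with probability at most $\frac13$ if $d(Q,\cP)>\eps$. It is \emph{non-adaptive} if its queries depend only on its coins, and \emph{forward-only} if the index of the queried sample never decreases.

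Let $s(\eps)$ be the least number of samples of an $\eps$-test, with no limit on its queries. Let $q(\eps)$, $\qfo(\eps)$ and $\qna(\eps)$ be the least worst-case numbers of queries of a fully adaptive, a forward-only and a non-adaptive $\eps$-test. By convention all four are at least $2$. Then
\[s(\eps)\le q(\eps)\le\qfo(\eps)\le\qna(\eps)\le n\cdot s(\eps).\]
The complexity in every weak or strong $k$-memory model of \cite{AF} lies between $q(\eps)$ and $\qfo(\eps)$.

We write $\tO(x)$ for $O(x\cdot(\eps^{-1}\log(x/\eps))^{O(1)})$. The constants are absolute, so this notation hides no dependence on $n$ or on $\cP$.

\subsection{Twins and resolution}

\begin{definition}[Profile]
A \emph{profile} is a finite multiset of positive numbers, called \emph{entries}, whose sum is at most $1$. The profile of a distribution consists of its non-zero probabilities. A profile \emph{fits into} a distribution $Q$ if its entries can be assigned to strings, not necessarily distinct ones, so that the entries assigned to each $z$ sum to at most $Q(z)$.
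\end{definition}

We use $\uplus$ for the union of multisets, and write
\[\mu_j(A)=\sum_{a\in A}a^j,\qquad h_j(A,B)=\Big|\sqrt{\mu_j(A)}-\sqrt{\mu_j(B)}\Big|.\]
We call $\mu_1(A)$ the \emph{mass} of $A$. Note that $h_j(A,B)^2\le|\mu_j(A)-\mu_j(B)|$, and that $\mu_j(A)\le a^{j-1}$ for a profile whose entries are at most $a$.

\begin{definition}[Twin]
Let $c=(c_j)_{j\ge2}$ be a sequence of \emph{prices} in $[1,\infty]$. A profile $X$ is an \emph{$(S,c)$-twin} of a distribution $P$ if the profile of $P$ can be written as $H\uplus A$, and $X$ as $H\uplus B$, so that all entries of $A$ and $B$ are at most $1/S$ and
\[h_j(A,B)^2\le c_j\,S^{-j}\qquad\text{for every }j\ge2.\]
\end{definition}

\begin{definition}[Resolution]\label{def:res}
The \emph{resolution} $\sigma_c(\eps)$ of $\cP$ is the least integer $S\ge2$ with the following feature: whenever an $(S,c)$-twin of a member of $\cP$ fits into a distribution $Q$, it holds that $d(Q,\cP)\le\eps$. It is $\infty$ if there is no such $S$. We use four price sequences:
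\[\ssa\ \text{ for }c_j=1,\qquad \sad\ \text{ for }c_j=n,\qquad \sna\ \text{ for }c_j=n^j,\qquad \sigma_\infty\ \text{ for }c_j=\infty.\]
\end{definition}

Raising $S$ or lowering the prices can only remove twins, so $\ssa\le\sad\le\sna\le\sigma_\infty$. The last of these is particularly simple. It is the least $S$ for which $Q$ is $\eps$-close to $\cP$ whenever the probabilities above $1/S$ of some member of $\cP$ fit into $Q$. The moment conditions hold automatically when $c_j\ge S$, and therefore $\sad(\eps)=\sigma_\infty(\eps)$ whenever $\sad(\eps)\le n$.

\section{Overview of results and methods}\label{sec:overview}

\subsection*{The characterization}

\begin{theorem*}[Informal, Theorems \ref{th:upper} and \ref{th:lower}]
For every label-invariant property, the sample complexity is $\tT(\ssa)$, the fully adaptive and forward-only query complexities are $\tT(\sad)$, and the non-adaptive query complexity is $\tO(\sna)$.
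\end{theorem*}

In the informal statements, $\eps$ may change by an absolute constant factor between the two sides of a bound. The question of \cite{GR} allows the same kind of slack, but with a factor of $2$, and our constant is larger. The lower bounds assume $n=\Omega(\eps^{-1}\log(x/\eps))$, where $x$ is the complexity in question. For shorter strings, reading a whole sample costs a factor that is absorbed by the $\tO$ notation.

Thus the query complexity is close to the sample complexity exactly when $\sad$ is close to $\ssa$, that is, when the property is insensitive to relaxing the moment conditions by a factor of $n$.

\paragraph{The test.} As in \cite{GR}, we divide $\{0,1\}^n$ into cells according to a few random coordinates. A popular cell is concentrated near one string, so its inner structure does not affect the distance from the property. For the other cells we estimate the moments $\mu_j$. We select every cell with probability $1/n$, and read a sample completely only if its cell is selected. Equal samples are read together, so a $j$-way collision is observed with probability $1/n$ for every $j$. A non-adaptive test of the same cost observes it with probability $n^{-j}$. This is where the prices come from.

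\paragraph{The masking method.} In the classical model, close moments imply indistinguishability \cite{RRSS,Val}. Our twins may have moments that differ by $\sqrt n$ standard deviations, which a test would easily see if distinct strings were far apart. We therefore take a small part of a member of $\cP$ and arrange it into clusters of nearly identical strings, with a fine range of cluster masses. We call this part the \emph{mask}. Hiding a label in a few coordinates is an idea from \cite{GR}; what is new is the two ways in which the mask is used.

First, the mask produces a great many apparent collisions of every order. The test cannot tell which of them are worth confirming, and can afford to confirm only about $q/n$. Second, a slight reweighting of the mask cancels \emph{exactly} the difference between the expected numbers of apparent collisions in the two inputs. The reweighting is too small to be detected in $q/n$ confirmed collisions. We find it through the duality between moment matching and polynomial approximation, which is familiar from works such as \cite{WY}.

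\subsection*{Relations between the models}

\begin{theorem*}[Informal, Theorem \ref{th:main}]
Every label-invariant property satisfies
\[\qfo=\tO(q),\qquad \qfo=\tO\big(s\cdot\min\{n^{1/3},s^{1/2}\}\big),\qquad \qna=\tO\big(\min\{s^{3/2},q^{9/7}\}\big).\]
If it is closed under mapping, then $\qna=\tO(s)$.
\end{theorem*}

The first bound is the collapse of the memory hierarchy. The last one answers the question of \cite{GR} on properties closed under mapping.

\paragraph{Triples are the bottleneck.} Probabilities below $1/s^2$ are invisible to $s$ samples. This fact underlies the quadratic bound of \cite{CFG22} for tolerant testing in the classical model, and it suggests a bound of $\tO(s^2)$ queries here. We do better by showing that a moderate error in the second moment can be repaired, by moving little mass and without disturbing the higher moments. All three exponents are then determined by $j=3$.

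\subsection*{Uniformity is an extremal property}

\begin{theorem*}[Informal, Theorem \ref{th:uni}]
Being uniform over some set of $m$ strings has the following complexities, up to polylogarithmic factors.
\begin{center}\upshape
\begin{tabular}{|c|c|c|}\hline
Samples & Queries, forward-only to fully adaptive & Queries, non-adaptive\\\hline
$m^{2/3}$ (known) & $\min\{m,\ n^{1/3}m^{2/3}\}$ & $\min\{m,\ n\,m^{2/3}\}$\\\hline
\end{tabular}
\end{center}
\end{theorem*}

The middle entry equals $s\cdot\min\{n^{1/3},s^{1/2}\}$ for every $n$. For $n=m^{1/3}$ the two query complexities are $m^{7/9}$ and $m$, so the exponent $9/7$ is attained as well.

\subsubsection*{Remaining open problems}

We prove that $\sna$ is an upper bound for every property and that it is tight for uniformity. Is it always tight? We also do not locate the locally-bounded model of \cite{AF}, which charges each sample its worst-case number of queries. Apart from a rule that stops unusually long runs, our test is locally bounded, but it is efficient only when the total cost is counted. Finally, our tests are not designed to be computationally efficient, and we do not know whether the constant factor in $\eps$ can be brought close to $1$.

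\section{Additional preliminaries}\label{sec:tools}

\subsection{Useful lemmas}

\begin{observation}\label{obs:fit}
If $X$ fits into $Q$ and $X\uplus Y$ is a profile, then $X\uplus Y$ fits into some $Q'$ with $\dv(Q,Q')\le\mu_1(Y)$.
\end{observation}
\begin{proof}
The mass of $Q$ that is not used by $X$ is at least $\mu_1(Y)$. Move this much of it to one string.
\end{proof}

A \emph{weighted multiset} may have non-negative real multiplicities. Sums over it, and in particular its moments, are weighted accordingly.

\begin{lemma}[Rounding]\label{lem:round}
Let $X$ be a weighted multiset with entries at most $a$. There is an ordinary multiset $X'$ of values from $X$ such that $0\le\sum_Xf-\sum_{X'}f\le f(a)$ for every non-decreasing $f\ge0$. If $X=wY$ for an ordinary multiset $Y$ and $0\le w\le1$, then $X'\subseteq Y$.
\end{lemma}
\begin{proof}
List the entries as $x_1\ge\dots\ge x_r$, and let $W_i$ be the total weight of the first $i$. Take $x_i$ with multiplicity $\floor{W_i}-\floor{W_{i-1}}$. The difference of the sums is $\sum_i(W_i-\floor{W_i})(f(x_i)-f(x_{i+1}))$, where $f(x_{r+1})$ stands for $0$.
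\end{proof}

We call a set of strings \emph{separated} if its pairwise distances are at least $\frac13$. By Hoeffding's inequality, $M$ independent uniform strings are separated with probability at least $1-M^2e^{-n/18}$.

\begin{lemma}[Decoding]\label{lem:decode}
Let $D$ have separated support, and let $g$ map each string to a nearest string of $\supp(D)$. Every distribution $Y$ satisfies $\E_{x\sim Y}[d(x,g(x))]\le d(Y,D)$ and $\dv(g(Y),D)\le6\,d(Y,D)$.
\end{lemma}
\begin{proof}
Let $(x,y)$ be an optimal coupling of $Y$ and $D$. Then $d(x,g(x))\le d(x,y)$, and $g(x)\ne y$ implies $d(x,y)\ge\frac16$.
\end{proof}

The next two results are classical. The second was brought into distribution testing by Valiant \cite{Val}.

\begin{lemma}[A.~Markov's inequality, see \cite{BE}]\label{lem:markov}
A real polynomial $f$ of degree at most $k$ satisfies $\max_I|f'|\le\frac{2k^2}{|I|}\max_I|f|$ on every closed interval $I$.
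\end{lemma}

\begin{lemma}[Roos {\cite[Theorem 1]{Roos}}]\label{lem:roos}
Consider finitely many independent trials and a finite set of types. Trial $i$ produces type $\pi$ with probability $p_{i,\pi}$, and nothing with the remaining probability. The vector of counts of the types is within variation distance
\[8.8\sum_\pi\frac{\sum_ip_{i,\pi}^2}{\sum_ip_{i,\pi}}\ \le\ 8.8\sum_\pi\max_ip_{i,\pi}\]
of a vector of independent Poisson variables with the same means. (Types of mean zero are omitted.)
\end{lemma}

For non-negative vectors let $\mathrm{H}^2(p,p')=\sum_i(\sqrt{p_i}-\sqrt{p'_i})^2$. By Cauchy--Schwarz it is subadditive, that is, $\mathrm{H}^2(p+r,p'+r')\le\mathrm{H}^2(p,p')+\mathrm{H}^2(r,r')$, and for distributions $\dv\le\mathrm{H}$.

\begin{observation}\label{obs:hell}
Suppose that an algorithm makes at most $T$ draws, each from an adaptively chosen distribution $p_j$. If every $p_j$ is replaced by $p'_j$ with $\mathrm{H}^2(p_j,p'_j)\le h$, then its transcript changes by at most $\sqrt{Th}$ in variation distance.
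\end{observation}
\begin{proof}
By induction on the number of draws, the affinity $\sum\sqrt{pp'}=1-\frac12\mathrm{H}^2$ of the two transcript distributions is at least $1-\frac12Th$.
\end{proof}

\subsection{Clustered inputs}

\begin{definition}[Configuration and random embedding]
A \emph{configuration} is a finite multiset of positive entries, partitioned into \emph{clusters}. Given a \emph{secret set} $\Gamma_C\subseteq[n]$ for every cluster $C$, its \emph{random embedding} is the following random distribution. Every cluster receives an independent uniform string as its \emph{center}. Every entry of $C$ receives the center of $C$, with the coordinates in $\Gamma_C$ redrawn uniformly and independently. The probability of a string is proportional to the sum of the entries that received it.
\end{definition}

To sample a configuration \emph{at rate $t$}, we draw each entry $x$ an independent $\Poi(tx)$ number of times and order the draws at random. Given its length, the result is a sequence of independent samples. The length is Poisson, with mean $t$ times the total mass.

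\section{The forward-only model}\label{sec:upper}

One algorithm gives our forward-only test and, with other parameters, the two other upper bounds.

\begin{theorem}\label{th:upper}
Let $\Phi(S)=S\eps^{-3}\log^3(S/\eps)$. For every $n$ and every label-invariant property,
\[s(6\eps)=O(\Phi(\ssa(\eps))),\qquad \qfo(6\eps)=O(\Phi(\sad(\eps))),\qquad \qna(6\eps)=O(\Phi(\sna(\eps))).\]
\end{theorem}

Let $c$ be the relevant price sequence and let $S=\sigma_c(\eps)<\infty$. Set $J=\ceil{\log_2S}+1$, $R=400(J+1)S$,
\[N_1=\ceil{R\ln(100R)},\qquad N_2=\ceil{10^4(N_1+1)\eps^{-2}},\qquad \ell=\ceil{\eps^{-1}\ln(100N_1\eps^{-2})}.\]
Let $(t,\beta)$ be $(R,1)$, $(R,1/n)$ or $(R/n,1)$, for $c_j=1$, $c_j=n$ or $c_j=n^j$ respectively. In all cases $\beta t^j=R^j/c_j$. We write $(N)_j=N(N-1)\cdots(N-j+1)$.

\begin{algorithm}[H]
\caption{A $6\eps$-test for a label-invariant property of resolution $S$}\label{alg}
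\begin{enumerate}
\item Choose $\ell$ coordinates uniformly and independently. A \emph{cell} is a class of strings with the same values on them. Query these coordinates in every sample taken below.
\item Take $N_1$ samples. Let $F$ be the set of their cells, and let $L$ be the union of all other cells.
\item Take $N_2$ samples. Let $\hat p_f$ (for $f\in F$) and $\hat p_L$ be the fractions that fall in $f$ and in $L$.
\item Select every cell independently with probability $\beta$. Take $\Poi(t)$ samples, and read completely each one whose cell is selected. With $N_x$ denoting the number of these samples that equal $x$, let $\hat\mu_j=(\beta t^j)^{-1}\sum_x(N_x)_j$, summed over the strings of $L$ in selected cells.
\item Accept if and only if the profile of some $P\in\cP$ has a partition into $A$ and $(H_f)_{f\in F}$ such that
\begin{enumerate}
\item the entries of $A$ are at most $1/R$;
\item $|\mu_1(A)-\hat p_L|+\sum_{f\in F}|\mu_1(H_f)-\hat p_f|\le2\eps$;
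\item $|\sqrt{\mu_1(A)}-\sqrt{\hat p_L}|\le R^{-1/2}$;
\item $|\sqrt{\mu_j(A)}-\sqrt{\hat\mu_j}|\le\sqrt{c_j}\,(4S)^{-j/2}$ for $2\le j\le J$.
\end{enumerate}
\end{enumerate}
\end{algorithm}

Let $Q$ be the input, and let $B$ be the profile formed by the probabilities of the strings in $L$.

\begin{lemma}\label{lem:good}
With probability at least $0.95$, both of the following hold.
\begin{enumerate}
\item[(i)] The partition of the profile of $Q$ into $B$ and the parts given by the cells of $F$ satisfies (a)--(d).
\item[(ii)] There are strings $z_f\in f$ such that $\sum_{f\in F}\sum_{x\in f}Q(x)d(x,z_f)\le3\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
We bound five failure probabilities by $0.01$ each. The probability that $F$ misses a cell of mass above $1/R$ is at most $Re^{-N_1/R}$. Assume that it does not, which gives (a). The expectation of the left side of (b) is at most $\sqrt{(N_1+1)/N_2}\le\eps/100$. A non-negative variable $Z$ with positive mean satisfies
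\begin{equation}\label{eq:sqrt}
\E\big[(\sqrt Z-\sqrt{\E Z})^2\big]\le\Var[Z]/\E[Z].
\end{equation}
So the square of the left side of (c) has expectation at most $1/N_2\le1/(100R)$. Markov's inequality now handles (b) and (c).

For (d), consider a cell $f\subseteq L$ and let $Y_f=\sum_{x\in f}(N_x)_j$. The $N_x$ are independent Poisson variables, and $\E[Y_f]=\sum_{x\in f}(tQ(x))^j\le1$. By Observation \ref{apx:poi},
\[\E[Y_f^2]\le(j+1)^j\E[Y_f]+\E[Y_f]^2\le2(j+1)^j\E[Y_f].\]
The cells contribute independently to $\hat\mu_j$. Hence $\E[\hat\mu_j]=\mu_j(B)$ and
\[\Var[\hat\mu_j]\le\frac1{\beta t^{2j}}\sum_{f\subseteq L}\E[Y_f^2]\le2(j+1)^jc_jR^{-j}\mu_j(B).\]
By \eqref{eq:sqrt}, (d) fails with probability at most $\sum_{j=2}^J2\,(4(j+1)S/R)^j<0.01$.

For (ii), let $p$ be the probability that two independent samples lie in the same cell and are at distance more than $\eps$. Over the choice of coordinates, $\E[p]\le(1-\eps)^\ell$, so $p\le\eps^2/N_1$ with probability at least $0.99$. Draw each $z_f$ from $Q$ conditioned on $f$. The cells of $F$ of mass at most $\eps/N_1$ contribute at most $\eps$ to the sum in (ii). The expected contribution of the others is at most $\eps+pN_1/\eps\le2\eps$.
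\end{proof}

\begin{proof}[Proof (of Theorem \ref{th:upper})]
Assume the events of Lemma \ref{lem:good}. If $Q\in\cP$, then the algorithm accepts by (i).

For soundness, suppose that it accepts because of $P$, $A$ and $(H_f)$, and let $H=\biguplus_fH_f$. Let $\theta=\min\{1,\mu_1(A)/\mu_1(B)\}$, with $\theta=1$ if $B$ is empty. Let $B'$ result from multiplying every entry of $B$ by $\theta$ and discarding zeros. We claim that $H\uplus B'$ is an $(S,c)$-twin of $P$. For $2\le j\le J$, condition (d) gives $h_j(A,B)\le\frac12\sqrt{c_j}S^{-j/2}$, and condition (c) gives
\[h_j(B,B')\le j(1-\sqrt\theta)\sqrt{\mu_1(B)}\,R^{-(j-1)/2}\le2jR^{-j/2}\le\tfrac12S^{-j/2}.\]
For $j>J$ we have $h_j(A,B')^2\le R^{1-j}\le S^{-j}$. This proves the claim.

Let $Q'$ be a distribution with mass at least $\mu_1(H_f)$ on each $z_f$, and at least $\theta Q(x)$ on each $x\in L$. It exists because these amounts sum to at most $1$. The twin fits into $Q'$, so $d(Q',\cP)\le\eps$. Moving the mass of $Q$ in each $f\in F$ to $z_f$ costs at most $3\eps$. By (b), applied to both $P$ and $Q$, the result is within variation distance
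\[\sum_{f\in F}(Q(f)-\mu_1(H_f))_++(\mu_1(B)-\mu_1(A))_+\le2\eps\]
of $Q'$. Hence $d(Q,\cP)\le6\eps$.

Steps 2 and 3 use $O(\Phi(S))$ queries. Step 4 uses $t\le R$ samples and at most $t(\ell+\beta n)$ queries in expectation. The latter is at most $R(\ell+1)$ when $c_j=n$ or $c_j=n^j$. We stop and reject if the relevant cost is about to exceed $100$ times its expectation, which adds at most $0.01$ to the error. Each sample is finished before the next one is touched, so the test is forward-only. When $\beta=1$ every cell is selected, and the test is non-adaptive.
\end{proof}

\section{The fully adaptive model}\label{sec:lower}

\begin{theorem}\label{th:lower}
There is an absolute constant $C_0$ for which the following holds. Let $\cP$ be label-invariant, let $q\ge2$ be an integer, let $\Lambda=\ceil{C_0\eps^{-1}\ln(q/\eps)}$, and assume $n\ge\Lambda$.
\begin{enumerate}
\item[(a)] If $\cP$ has an $\eps$-test with $q$ samples, then $\ssa(50\eps)\le q\Lambda^{16}$.
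\item[(b)] If $\cP$ has a fully adaptive $\eps$-test with $q$ queries, then $\sad(50\eps)\le q\Lambda^{16}$.
\item[(c)] If $\cP$ is closed under mapping and has an $\eps$-test with $q$ samples, then $\sigma_\infty(50\eps)\le q\Lambda^{16}$.
\end{enumerate}
\end{theorem}

We prove the three parts together. Let $\cA$ be the test, which in every case uses at most $q$ samples. Let
\[S=q\Lambda^{16},\qquad \tau=S^{-2},\qquad t=q\Lambda^4,\qquad b=\frac1{\Lambda t},\qquad \rho=\frac1{Sb}=\Lambda^{-11},\qquad W=4\Lambda^2.\]
The cases differ in three parameters:
\[(\kappa,\gamma,T)=\begin{cases}(1,\ \Lambda/n,\ q)&\text{in case (a)},\\ (n,\ \Lambda/n,\ 100\Lambda q/n)&\text{in case (b)},\\ (\infty,\ 0,\ 0)&\text{in case (c)}.\end{cases}\]
In this section the secret sets are independent, and each contains every coordinate independently with probability $\gamma$. The notation $o(1)$ refers to $C_0\to\infty$, uniformly in all other parameters. In particular, $\ln(S/\eps)=o(\eps\Lambda)$.

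Fix $P\in\cP$ with profile $H\uplus A$, an $(S,\kappa)$-twin $H\uplus B$ of it, and a distribution $Q$ into which the twin fits. We have to show that $d(Q,\cP)\le50\eps$. We will first show that a version of the twin, placed on separated strings, is close to $\cP$. The following lemma then carries this over to $Q$. Its proof is at the end of the section.

\begin{lemma}[Relocation]\label{lem:reloc}
Let $D$ have a separated support of size at most $5/\tau$, and let $d(D,\cP)\le\eta$. If the probabilities of $D$ that exceed $\tau$ fit into $Q'$, then $d(Q',\cP)\le15\eta+3\eps$.
\end{lemma}

\subsection{Regrouping the tiny entries}

Let $H'$, $A'$ and $B'$ consist of the entries of $H$, $A$ and $B$ that exceed $\tau$. Extend $A'$ to $\hat A$ and $B'$ to $\hat B$, each by at most $1/\tau$ entries of size at most $\tau$, so that $H'\uplus\hat A$ and $H'\uplus\hat B$ have mass $1$. For $j\ge2$, both $h_j(A,\hat A)$ and $h_j(B,\hat B)$ are at most $\tau^{(j-1)/2}\le S^{-j/2}$.

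\begin{lemma}\label{lem:yes}
Partition $H'\uplus\hat A$ into clusters so that every entry of size at most $\tau$ is a singleton. Then $\cA$ accepts the random embedding with probability at least $\frac23-o(1)$.
\end{lemma}
\begin{proof}
There are at most $1/\tau$ entries above $\tau$, and they are exactly the probabilities of $P$ above $\tau$. In cases (a) and (b), two of them receive the same string with probability at most $(1-\gamma/2)^n\le e^{-\Lambda/2}$. So their strings are distinct with probability $1-o(1)$.

Form a second input by keeping these strings, discarding the added entries, and assigning the remaining probabilities of $P$ to unused strings through a uniformly random injection. This input is a relabeling of $P$, or in case (c) an image of $P$ under a map, and so it belongs to $\cP$.

In both inputs, with probability at least $1-q^2\tau$, no entry of size at most $\tau$ is drawn twice. The samples from such entries are then independent uniform strings in the first input. In the second they are within variation distance $q(q+1/\tau)2^{-n}$ of that. Hence the two sample sequences are $o(1)$-close.
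\end{proof}

Suppose that $\mu_1(A')<\eps$, and make every entry a singleton. By Lemma \ref{lem:yes}, there is an outcome $D$ of the embedding that places the entries on separated strings and is accepted with probability above $\frac13$. Thus $d(D,\cP)\le\eps$. By Observation \ref{obs:fit}, $H'\uplus A'$ fits into a distribution within $\eps$ of $Q$, and Lemma \ref{lem:reloc} gives $d(Q,\cP)\le19\eps$. From now on we assume that $\mu_1(A')\ge\eps$.

\subsection{The mask}

Apply Lemma \ref{lem:round} to $\eps\hat A$ and $\eps\hat B$, obtaining $K\subseteq\hat A$ and $K'\subseteq\hat B$. Let $A_1=\hat A\setminus K$ and $B_1=\hat B\setminus K'$. Then $\mu_j(A_1)-(1-\eps)\mu_j(\hat A)\in[0,S^{-j}]$, and likewise for $B_1$. Consequently
\begin{equation}\label{eq:A1B1}
|\mu_1(A_1)-\mu_1(B_1)|\le1/S,\qquad h_j(A_1,B_1)\le5\sqrt\kappa\,S^{-j/2}\quad\text{for all }j\ge1.
\end{equation}

The entries of $K$ that exceed $\tau$ have mass at least $\eps^2-1/S$, by Lemma \ref{lem:round} with $f(x)=x\cdot1_{x>\tau}$. From them we form, for every $i\in[W]$, exactly $q$ clusters with masses in $[(i-\frac12)b/W,\ ib/W]$. This can be done greedily: each entry is at most $1/S\le b/(2W)$, and the total mass needed is at most $qWb=4\Lambda^{-3}$. These $qW$ clusters are the \emph{mask}. Let $x_C$ be the mass of a mask cluster $C$. Let $G$ consist of $H'$ and the unused entries of $K$.

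Define
\[e_j(x)=e^{-tx}(x/b)^j,\qquad u_j=\sum_{x\in A_1}e_j(x),\qquad v_j=\sum_{x\in B_1}e_j(x).\]
At rate $t$, a cluster of mass $x$ is drawn exactly $j$ times with probability $e_j(x)(tb)^j/j!$.

\begin{lemma}\label{lem:uv}
For $j\ge1$ we have $u_j,v_j\le\rho^{j-1}/b$ and $|\sqrt{u_j}-\sqrt{v_j}|\le6\sqrt\kappa\,\rho^{j/2}$. Also, $|u_1-v_1|\le2\rho/b$.
\end{lemma}
\begin{proof}
The first bound holds because the entries are at most $1/S=\rho b$. For the last one, $bu_1$ and $bv_1$ fall short of $\mu_1(A_1)$ and $\mu_1(B_1)$ by at most $t/S$. So $b|u_1-v_1|\le(t+1)/S\le2\rho$.

For the middle bound we may assume $\kappa<\infty$. By \eqref{eq:A1B1} and $\mu_{j+i}\le S^{-i}\mu_j$,
\[|\mu_{j+i}(A_1)-\mu_{j+i}(B_1)|\le5\sqrt\kappa\,S^{-j/2}S^{-i}\Big(\sqrt{\mu_j(A_1)}+\sqrt{\mu_j(B_1)}\Big).\]
We have $u_j=b^{-j}\sum_{i\ge0}\frac{(-t)^i}{i!}\mu_{j+i}(A_1)$ and $\mu_j(A_1)\le e^{t/S}b^ju_j$, and the same for $v_j$ and $B_1$. Therefore $|u_j-v_j|\le5e^{3t/(2S)}\sqrt\kappa\,\rho^{j/2}(\sqrt{u_j}+\sqrt{v_j})$, and $t/S=o(1)$.
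\end{proof}

The next lemma is the main step. A small change in the multiplicities of the mask clusters makes up for the replacement of $A_1$ by $B_1$.

\begin{lemma}[Compensation]\label{lem:comp}
There are numbers $\delta_C\in[-1,1]$, one for each mask cluster, such that
\[\sum_C\delta_C\,e_j(x_C)=u_j-v_j\qquad\text{for }1\le j\le\Lambda.\]
If $\kappa<\infty$, then in addition $\max_C\delta_C^2=O(\kappa/(q\Lambda^2))$.
\end{lemma}
\begin{proof}
Let
\[\delta=\frac{8W}q\sum_{j=1}^\Lambda(2\Lambda^2)^{j-1}|u_j-v_j|.\]
We show that there is a solution with all $|\delta_C|\le\delta$. The vectors $(\sum_C\delta_Ce_j(x_C))_{j\le\Lambda}$ with $|\delta_C|\le\delta$ form a compact convex set. By the separation theorem it suffices to show, for every polynomial $f(y)=\sum_{j=1}^\Lambda f_jy^{j-1}$, that
\begin{equation}\label{eq:dual}
\sum_jf_j(u_j-v_j)\le\delta\sum_Ce^{-tx_C}\,\frac{x_C}b\,\Big|f\Big(\frac{x_C}b\Big)\Big|.
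\end{equation}
Normalize $f$ so that $\max_{[0,1]}|f|=1$. Repeated use of Lemma \ref{lem:markov} gives $|f_j|\le(2\Lambda^2)^{j-1}$, so the left side of \eqref{eq:dual} is at most $\delta q/(8W)$.

Choose $i$ so that $[\frac{i-1}W,\frac iW]$ contains a maximizer of $|f|$. By Lemma \ref{lem:markov}, $|f|\ge\frac12$ on this interval. Each of the $q$ clusters formed for $i$ has $x_C/b$ in the interval, $x_C/b\ge\frac1{2W}$ and $e^{-tx_C}\ge\frac12$. So the right side of \eqref{eq:dual} is at least $\delta q/(8W)$.

It remains to estimate $\delta$ using Lemma \ref{lem:uv}. Its first and last bounds give $\delta=O(W\Lambda^2\rho/(qb))=O(\Lambda^{-2})$, and so $\delta\le1$. Its first and middle bounds give $|u_j-v_j|\le12\sqrt{\kappa\rho/b}\cdot\rho^{j-1}$. Hence $\delta^2=O(W^2\kappa\rho/(q^2b))=O(\kappa/(q\Lambda^2))$.
\end{proof}

We now define two configurations.
\begin{itemize}
\item $X_{\mathrm{yes}}$ consists of the entries of $G$ and $A_1$ as singletons, together with the mask.
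\item $X_{\mathrm{no}}$ consists of the entries of $G$ and $B_1$ as singletons, together with random copies of the mask clusters. Each $C$ has two potential copies, and each of them is present independently with probability $(1+\delta_C)/2$.
\end{itemize}
Lemma \ref{lem:yes} applies to $X_{\mathrm{yes}}$. The mass of the mask is between $1/S$ and $4\Lambda^{-3}$. By \eqref{eq:A1B1}, the mass of $G\uplus B_1$ therefore lies in $[1-\eps,1]$, and the mass of $X_{\mathrm{no}}$ is at most $1+\eps$.

\subsection{Indistinguishability}

\begin{lemma}\label{lem:indist}
The probabilities with which $\cA$ accepts the random embeddings of $X_{\mathrm{yes}}$ and $X_{\mathrm{no}}$ differ by at most $0.02+o(1)$.
\end{lemma}
\begin{proof}
Consider the following game. A configuration is sampled at rate $t$. The player is told which draws come from $G$, and from which of its entries. For the other draws, the player is told only which of them share a cluster. The player may then adaptively \emph{open} at most $T$ clusters. Opening a cluster reveals which of its draws come from the same entry.

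\emph{A player can simulate $\cA$.} With probability $1-o(1)$ there are at least $q$ draws, and the player uses the first $q$ as the samples. The embedding is generated as needed. When coordinate $i$ is first queried in some sample from a cluster $C$, the player decides with probability $\gamma$ that $i\in\Gamma_C$. If $i\notin\Gamma_C$, one random bit serves all samples from $C$. If $i\in\Gamma_C$, the player opens $C$ and uses an independent random bit for each of its entries.

This gives the correct distribution of answers. In case (a) at most $q$ clusters are opened, and in case (c) none are. In case (b) the expected number is at most $\gamma q$, so it exceeds $T$ with probability at most $0.01$ for each configuration. It remains to show that every player has advantage $o(1)$.

\emph{Passing to Poisson counts.} Every cluster outside $G$ has mass at most $b$. The probability that one of them is drawn more than $\Lambda$ times is at most $2t(tb)^\Lambda=2t\Lambda^{-\Lambda}=o(1)$. If such a cluster is drawn $j$ times, where $1\le j\le\Lambda$, its \emph{type} is the integer partition of $j$ given by the numbers of draws of its entries. The input of the game is obtained from the counts of the types and the draws from $G$ by a random ordering. The draws from $G$ are independent of the rest, and have the same distribution in both configurations.

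We apply Lemma \ref{lem:roos}, with one trial for each cluster or potential copy outside $G$. There are at most $2^j$ types of size $j$, and each has probability at most $\Lambda^{-j}$ in every trial. At a cost of $o(1)$, we may therefore assume that the counts of the types are independent Poisson variables.

\emph{The information before any opening.} Let $a_j$ and $a'_j$ be the vectors of means for the types of size $j$, in $X_{\mathrm{yes}}$ and in $X_{\mathrm{no}}$. Let $p_{C,j}$ be the vector of probabilities of these types for a mask cluster $C$, let $\iota$ be the indicator of the one-part type, and let $w=(tb)^j/j!$. Then
\[a_j=\sum_Cp_{C,j}+wu_j\iota,\qquad a'_j=\sum_C(1+\delta_C)p_{C,j}+wv_j\iota,\qquad\|p_{C,j}\|_1=w\,e_j(x_C).\]
By Lemma \ref{lem:comp}, $\|a_j\|_1=\|a'_j\|_1$ for all $j\le\Lambda$. So the initial information of the player has exactly the same distribution in both configurations. This finishes case (c).

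\emph{The information from openings.} Given the initial information, the types of the clusters are independent. A cluster with $j$ draws has a type distributed as $a_j/\|a_j\|_1$ or as $a'_j/\|a_j\|_1$. Given the type, the partition of its draws is uniform.

Let $z_j=\sum_Ce_j(x_C)$, so that $\|a_j\|_1\ge wz_j$. The clusters formed for $i=W$ alone give $z_j\ge\frac q2(1-\frac1{2W})^\Lambda\ge\frac q4$. By subadditivity and Lemmas \ref{lem:uv} and \ref{lem:comp},
\[\frac{\mathrm{H}^2(a_j,a'_j)}{\|a_j\|_1}\le\max_C\delta_C^2+\frac{(\sqrt{u_j}-\sqrt{v_j})^2}{z_j}=O\Big(\frac\kappa{q\Lambda^2}\Big).\]
In cases (a) and (b) we have $T\kappa\le100\Lambda q$. By Observation \ref{obs:hell}, the advantage of the player is $O(\Lambda^{-1/2})=o(1)$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{th:lower})]
By Lemmas \ref{lem:yes} and \ref{lem:indist}, $\cA$ accepts the random embedding of $X_{\mathrm{no}}$ with probability above $0.6$. Draw one more uniform string $z$. With probability $1-o(1)$, $z$ and the strings of the at most $4/\tau$ entries of $G\uplus B_1$ are separated. Fix an outcome in which this holds and the acceptance probability exceeds $\frac13$. The resulting input is $\eps$-close to $\cP$.

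Let $D$ put the entries of $G\uplus B_1$ on their strings, without normalization, and the remaining mass on $z$. Its variation distance from that input is at most $1-\frac{1-\eps}{1+\eps}\le2\eps$, so $d(D,\cP)\le3\eps$. Apart from $D(z)$ and entries of $K$, which have total mass at most $2\eps$, the probabilities of $D$ above $\tau$ form a sub-multiset of $H\uplus B$. By Observation \ref{obs:fit}, all probabilities of $D$ above $\tau$ fit into a distribution within $2\eps$ of $Q$. Lemma \ref{lem:reloc} gives $d(Q,\cP)\le2\eps+45\eps+3\eps$.
\end{proof}

\subsection{Proof of the relocation lemma}

The member of $\cP$ that is close to $D$ may have exponentially large support, so its strings cannot simply be moved one at a time. We move them in blocks, and use the test once more.

\begin{proof}[Proof (of Lemma \ref{lem:reloc})]
Let $Y\in\cP$ satisfy $d(Y,D)\le\eta$, and let $g$ be as in Lemma \ref{lem:decode}. Call $x$ \emph{big} if $Y(x)>2\tau$. Define $\varphi$ on $\supp(D)$ by the given fitting, and arbitrarily on strings of probability at most $\tau$.

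\emph{A target close to $Q'$.} Let $Z_0$ be the measure that puts the mass $Y(x)$ of every big $x$ on $\varphi(g(x))$. For $y\in\supp(D)$, let $r(y)$ be the mass of the big strings in $g^{-1}(y)$. If $D(y)\le\tau$, then $r(y)$ is zero or exceeds $2D(y)$. Hence
\[\sum_z(Z_0(z)-Q'(z))_+\le\sum_{D(y)>\tau}(r(y)-D(y))_++\sum_{D(y)\le\tau}r(y)\le2\dv(g(Y),D)\le12\eta.\]
Let $V$ be the distribution proportional to $(Q'-Z_0)_+$, or any distribution if this vanishes. Complete $Z_0$ to a distribution $Z$ by adding a multiple of $V$. The added mass is at most the mass of $(Q'-Z_0)_+$, so $\dv(Z,Q')\le12\eta$.

\emph{Packing $Y$ into blocks.} Let $k=\ceil{\log_2(5/(\eps\tau))}$, so that $4k\le\eps n$. Number all strings from $0$ in non-increasing order of their probability under $Y$. Number $\{0,1\}^{n-k}$ from $0$ in non-decreasing order of Hamming weight. If $x$ has number $i$, let its \emph{block} be $\alpha(x)=i\bmod2^k$, and let $\psi(x)\in\{0,1\}^{n-k}$ be the string with number $\floor{i/2^k}$. Then $x\mapsto(\alpha(x),\psi(x))$ is a bijection of $\{0,1\}^n$.

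Each string after the first in its block has probability at most the average of the $2^k$ strings that precede it. So these strings have total mass at most $2^{-k}$ in every block. Every big string is the first in its block. It follows that a block without a big string has mass at most $3\tau$. Also, the non-big strings in the other blocks have total mass at most $2^{-k}/\tau\le\eps$.

Next we bound the weight $|\psi(x)|$. By Observation \ref{apx:ball}, for every integer $h$, the number of strings within $h$ bit changes of $\supp(D)$ is at most the number of pairs $(\alpha,\psi)$ with $|\psi|\le3(h+k)$. So some bijection from strings to pairs satisfies $|\psi|\le3(n\,d(x,g(x))+k)$ for every $x$. Our bijection minimizes the expected weight under $Y$, and therefore $\E_{x\sim Y}|\psi(x)|\le3\eta n+3k$.

\emph{Moving the blocks.} If block $\alpha$ contains a big string $x$, let $y_\alpha=\varphi(g(x))$. Otherwise draw $y_\alpha\sim V$, independently for each block. Let $\bar y_\alpha$ be the last $n-k$ bits of $y_\alpha$. The map
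\[\pi(x)=\big(\alpha(x),\ \psi(x)\oplus\bar y_{\alpha(x)}\big)\]
is always a bijection, so $\pi(Y)\in\cP$. Let $Z'$ be the average of $\pi(Y)$ over the choice of $\pi$.

A sequence of $q$ samples from a random $\pi(Y)$ can be coupled with $q$ samples from $Z'$ so that they agree unless a block without a big string is hit twice. This has probability at most $3\tau q^2=o(1)$. Thus $\cA$ accepts $Z'$ with probability above $\frac13$, and $d(Z',\cP)\le\eps$.

Finally, for $x\sim Y$, the expected distance between $\pi(x)$ and $y_{\alpha(x)}$ is at most $3\eta+4k/n\le3\eta+\eps$. The distribution of $y_{\alpha(x)}$ is within variation distance $\eps$ of $Z$. Altogether, $d(Q',\cP)\le12\eta+\eps+(3\eta+\eps)+\eps$.
\end{proof}

\section{Comparing the models}\label{sec:compare}

\begin{theorem}\label{th:main}
Let $\cP$ be label-invariant and let $n$ be arbitrary. Write $s=s(\eps)$, $q=q(\eps)$ and $\eps'=1200\eps$. Then
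\[\qfo(\eps')=\tO(q),\qquad \qfo(\eps')=\tO\big(s\cdot\min\{n^{1/3},s^{1/2}\}\big),\qquad \qna(\eps')=\tO\big(\min\{s^{3/2},q^{9/7}\}\big).\]
If $\cP$ is closed under mapping, then $\qna(\eps')=\tO(s)$.
\end{theorem}

After the previous two sections, it remains to compare the resolutions with each other.

\subsection{Repairing the second moment}

\begin{lemma}\label{lem:repair}
Let $\kappa\ge1$, $S\ge2$ and $R=100S/\eps^3$. Let $P$ have profile $H\uplus A$, let $H\uplus B$ fit into $Q$, and let all entries of $A$ and $B$ be at most $1/R$. Suppose that
\[|\mu_2(A)-\mu_2(B)|\le\Delta:=\sqrt\kappa\,R^{-3/2},\qquad h_j(A,B)^2\le\kappa R^{-j}\quad\text{for all }j\ge3.\]
Then some $(S,\kappa)$-twin of $P$ fits into a distribution within variation distance $3\eps$ of $Q$.
\end{lemma}
\begin{proof}
If $\kappa\ge S$ then $H\uplus B$ is already a twin. So assume $\kappa<S$, which gives $\Delta\le1/R$. Note that $\mu_1(B)\le\mu_1(A)$. We construct a weighted multiset $B^*=wB+E$, with $0\le w\le1$, $\mu_1(E)\le3\eps$ and entries at most $1/(100S)$, such that
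\[\mu_1(B^*)\le\mu_1(A),\qquad\mu_2(B^*)=\mu_2(A),\qquad h_j(A,B^*)\le\tfrac12\sqrt\kappa\,S^{-j/2}\quad\text{for }j\ge3.\]
This suffices. Rounding $wB$ and $E$ separately by Lemma \ref{lem:round} lowers each $\mu_j$ by at most $2(100S)^{-j}$, so together with $H$ it gives a twin. Observation \ref{obs:fit} then applies. Let $a_0=\Delta/\eps^2$.

\paragraph{Case I. The entries of $A$ above $a_0$ have mass less than $2\eps$.} Let $A_0$ consist of the other entries of $A$. Take $w=0$. Let $E$ consist of $A\setminus A_0$ and of the value $a_0/\eps$, the latter weighted to have second moment $\mu_2(A_0)$. This value is at most $1/(100S)$, and its mass is $\eps\mu_2(A_0)/a_0\le\eps\mu_1(A_0)$. For $j\ge3$,
\[h_j(A,B^*)^2\le(\Delta/\eps^3)^{j-1}\le\eps^{-3j}\Delta^2R^{3-j}=\kappa(100S)^{-j}.\]

\paragraph{Case II. They have mass at least $2\eps$.} Let $a$ be the largest value for which the entries of $A$ that are at least $a$ have mass at least $\eps$. Then $a>a_0$, and the multiset $A_0$ of entries of $A$ in $(a_0,a]$ has mass at least $\eps$. Hence $\lambda=\Delta/\mu_2(A_0)$ is at most $\eps$.

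Let $B_1=(1-\eps)B+\eps A$, where the coefficients multiply the weights. Let $\xi=\mu_2(A)-\mu_2(B_1)$, so that $|\xi|\le\Delta$. We obtain $B^*$ from $B_1$ by removing $\lambda A_0$ and adding the value $2a$, weighted to have second moment $\Delta+\xi$. Then $\mu_2(B^*)=\mu_2(A)$. The removed mass is at least $\Delta/a$, and the added mass is at most $\Delta/a$. So the mass conditions hold with $w=1-\eps$.

For $j\ge3$ we have $|\mu_j(B^*)-\mu_j(B_1)|\le2\Delta(2a)^{j-2}$ and $\mu_j(B_1)\ge\eps^2a^{j-1}$. Since $a\le1/R$,
\[h_j(B_1,B^*)\le\frac{2^{j-1}\Delta\,a^{(j-3)/2}}\eps\le\frac{2^{j-1}\sqrt\kappa\,R^{-j/2}}\eps.\]
Adding $h_j(A,B_1)\le h_j(A,B)\le\sqrt\kappa R^{-j/2}$ gives the required bound.
\end{proof}

\subsection{The three exponents}

\begin{lemma}\label{lem:compare}
For every label-invariant property,
\[\sad(4\eps)=O\big(n^{1/3}\eps^{-3}\ssa(\eps)\big),\quad \sigma_\infty(4\eps)=O\big((\eps^{-3}\ssa(\eps))^{3/2}\big),\quad \sna(4\eps)=O\big((\eps^{-3}\sad(\eps))^{9/7}\big).\]
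\end{lemma}
\begin{proof}
In each bound, let $S$ be the resolution on the right, let $\kappa\in\{1,n\}$ be its price, and let $R=100S/\eps^3$. We find $R'$ such that every $(R',c)$-twin, for the prices $c$ on the left, satisfies the assumptions of Lemma \ref{lem:repair}. This gives $\sigma_c(4\eps)\le\ceil{R'}$. Every such twin satisfies
\[h_j(A,B)^2\le\min\{c_jR'^{-j},\ R'^{1-j}\},\qquad|\mu_2(A)-\mu_2(B)|\le\min\{2\sqrt{c_2}\,R'^{-3/2},\ R'^{-1}\}.\]
For the first bound take $R'=2n^{1/3}R$, and use the first term of each minimum. For the second take $R'=R^{3/2}$, and use the second term.

For the third take $R'=2R^{9/7}$, where now $c_j=n^j$ and $\kappa=n$. We bound the first minimum by the geometric mean of its terms, with weights $\frac1j$ and $\frac{j-1}j$. For $j\ge3$ this gives
\[h_j(A,B)^2\le n\,R'^{-(j^2-j+1)/j}\le nR^{-j},\]
because $9(j^2-j+1)-7j^2=(2j-3)(j-3)\ge0$. With equal weights, the second minimum is at most $\sqrt{2n}\,R'^{-5/4}\le\sqrt n\,R^{-3/2}$.
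\end{proof}

\begin{proof}[Proof (of Theorem \ref{th:main})]
We may assume $\eps'<1$. Let $x$ be $s$ or $q$, according to the bound being proved, and let $\Lambda=\ceil{C_0\eps^{-1}\ln(x/\eps)}$. If $n<\Lambda$, then $\qna(\eps)\le ns\le\Lambda x$ and we are done. Otherwise Theorem \ref{th:lower} bounds the corresponding resolution at $50\eps$ by $\tO(x)$. Where needed, Lemma \ref{lem:compare} and $\sad\le\sna\le\sigma_\infty$ turn this into a bound on $\sad(200\eps)$ or $\sna(200\eps)$. Theorem \ref{th:upper} then provides the test.
\end{proof}

\section{Tight bounds for uniformity}\label{sec:uni}

Let $\Uni_m$ be the property of being uniform over some set of exactly $m$ strings.

\begin{theorem}\label{th:uni}
There is a constant $C_1$ such that for every fixed $\eps\le10^{-3}$, every sufficiently large $m$ and every $n\ge C_1\log m$, the property $\Uni_m$ satisfies
\[q(\eps),\ \qfo(\eps)=\tT\big(\min\{m,\ n^{1/3}m^{2/3}\}\big),\qquad\qna(\eps)=\tT\big(\min\{m,\ n\,m^{2/3}\}\big).\]
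\end{theorem}

For every fixed $\eps$, the property is testable with $O(m^{2/3})$ samples, even in variation distance (\cite{BC,DKS}, see \cite[Section 1.3]{GR}). The upper bounds therefore follow from Theorem \ref{th:main} and from $\qna\le ns$.

\subsection{The fully adaptive lower bound}

By Theorem \ref{th:lower}, one twin suffices. Let $S\le\min\{m/2,(nm^2/4)^{1/3}\}$. Let $H$ be empty, let $A$ consist of $m$ copies of $1/m$, and let $B$ consist of $\floor{m/4}$ copies of $2/m$. Then $h_2(A,B)^2\le4/m^2\le S^{-2}$. For $j\ge3$ we have $h_j(A,B)^2\le(2/m)^{j-1}\le nS^{-j}$. So $B$ is an $(S,n)$-twin of a member of $\Uni_m$.

This twin fits into the distribution $Q$ that returns $0^n$ with probability $\frac12$ and a uniform string otherwise. A uniform string is within distance $\frac14$ of a given set of $m$ strings with probability at most $me^{-n/8}\le\frac12$. Hence $d(Q,\Uni_m)\ge\frac1{16}$, and $\sad(\frac1{20})>S$. We may assume that $q(10^{-3})\le m$, and then Theorem \ref{th:lower}(b) applies with $\Lambda=O(\log m)$. It gives $q(10^{-3})=\Omega(S/\log^{16}m)$.

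\subsection{Polynomial separation from the non-adaptive model}

The following lemma completes the proof of Theorem \ref{th:uni}. Here $o(1)$ refers to $m\to\infty$.

\begin{lemma}
Let $\Lambda=\ceil{4\ln m}$ and $n\ge1000\Lambda$. For large $m$, every non-adaptive $\frac1{100}$-test for $\Uni_m$ makes more than $\min\{m,nm^{2/3}\}/\Lambda^6$ queries.
\end{lemma}
\begin{proof}
Let $U=2\Lambda^2+1$, $t=m/\Lambda^5$, $t'=m^{2/3}/\Lambda^2$ and $\lambda=(t+t')/m$, so that $\lambda U^2=o(1)$.

\emph{The configurations.} By Lemma \ref{lem:markov}, every polynomial $f$ of degree at most $\Lambda$ satisfies $\max_{[1,U]}|f|\le2\max_{u\in[U]}|f(u)|$. By duality there are $\theta_1,\dots,\theta_U$ with $\sum_u|\theta_u|\le2$ such that
\begin{equation}\label{eq:theta}
\sum_{u=1}^U\theta_uf(u)=f(3/2)\qquad\text{whenever }\deg f\le\Lambda.
\end{equation}
Let $\theta_u^+$ and $\theta_u^-$ be the positive and negative parts. Taking $f=1$ gives $\sum\theta_u^+=1+\sum\theta_u^-\le\frac32$. Choose $M$ so that $M\sum_u\theta_u^+e^{\lambda u}=m$. Then $M\ge(\frac23-o(1))m$.

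For an integer $u$, a \emph{$u$-cluster} consists of $u$ entries equal to $1/m$. A \emph{$\frac32$-cluster} consists of the two entries $(3\pm\sqrt3)/(4m)$. In both cases the entries of a $u$-cluster have sum $u/m$ and sum of squares $u/m^2$.
\begin{itemize}
\item $X_{\mathrm{yes}}$ has $\floor{M\theta_u^+e^{\lambda u}/u}$ many $u$-clusters for each $u\in[U]$. It also has at most $U^2$ additional $1$-clusters, which bring the number of entries to $m$.
\item $X_{\mathrm{no}}$ has $\floor{M\theta_u^-e^{\lambda u}/u}$ many $u$-clusters for each $u\in[U]$, and $\floor{\frac23Me^{3\lambda/2}}\ge0.4m$ many $\frac32$-clusters. Its mass is $1+o(1)$.
\end{itemize}
All clusters use the \emph{same} secret set $\Gamma$, a uniformly random set of $\Lambda$ coordinates.

\emph{Their distances from the property.} The embedding of $X_{\mathrm{yes}}$ belongs to $\Uni_m$ with probability at least $1-m^22^{-\Lambda}=1-o(1)$. For $X_{\mathrm{no}}$, let $D$ result from moving each cluster to its center, which costs at most $\Lambda/n\le0.001$. The centers are separated with probability $1-o(1)$. At least $0.4m$ of them have probability $(\frac32+o(1))/m$, whereas all probabilities of $g(Y)$ are multiples of $1/m$ when $Y\in\Uni_m$. So $\dv(g(Y),D)\ge0.09$. By Lemma \ref{lem:decode}, the embedding of $X_{\mathrm{no}}$ is then at distance at least $0.014$ from $\Uni_m$.

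\emph{What the test sees.} Fix the coins of a non-adaptive test with at most $\min\{m,nm^{2/3}\}/\Lambda^6$ queries. Call a sample \emph{marked} if it is queried at a coordinate of $\Gamma$. The expected number of marked samples is at most $m^{2/3}/\Lambda^5=o(t')$, and the number of all samples is $o(t)$. Once $\Gamma$ is fixed, the set of marked samples is fixed as well. We may therefore take the marked samples from a sequence drawn at rate $t'$, and the others from an independent sequence drawn at rate $t$. Both sequences are long enough with probability $1-o(1)$.

The distribution of the answers is determined by which draws share a cluster and which marked draws share an entry. Accordingly, the \emph{type} of a cluster now consists of its number $i$ of unmarked draws and the partition of its marked draws by entries. It suffices to show that the counts of the types are $o(1)$-close in the two configurations.

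The probability that some cluster has three marked draws is $O(t'^3U^2/m^2)=o(1)$. The probability that some cluster has more than $\Lambda$ draws is $O(m(\lambda U)^\Lambda)=o(1)$. For each $i$, the remaining options are no marked draws, one, two equal ones, and two different ones. For a $u$-cluster, their probabilities are
\[e^{-\lambda u}\frac{(tu/m)^i}{i!}\qquad\text{times}\qquad1,\quad\frac{t'u}m,\quad\frac{t'^2u}{2m^2},\quad\frac{t'^2(u^2-u)}{2m^2},\]
respectively. This holds also for $u=\frac32$. So for each remaining non-empty type, the probability has the form $e^{-\lambda u}\,u\,f(u)$, for one polynomial $f$ of degree at most $\Lambda$.

Now remove the additional $1$-clusters. Also undo each floor by adding one cluster that is present with probability equal to the fractional part. This changes the draws with probability $O(\lambda U^2)=o(1)$. By \eqref{eq:theta}, each of the remaining types then has the same expected count in both configurations. There are at most four such types with $j$ draws, each of probability at most $(\lambda U)^j$ for every cluster. By Lemma \ref{lem:roos}, both vectors of counts are $o(1)$-close to the same Poisson vector. The test therefore has advantage $o(1)$, and is not a $\frac1{100}$-test.
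\end{proof}

\appendix
\section{Calculations}

\begin{observation}\label{apx:poi}
If $N\sim\Poi(\lambda)$ and $\lambda\le1$, then $\E[(N)_j]=\lambda^j$ and $\E[(N)_j^2]\le(j+1)^j\lambda^j$.
\end{observation}
\begin{proof}
The first identity is standard. Counting pairs of $j$-tuples by the size of their intersection gives $(N)_j^2=\sum_{i=0}^j\binom ji^2i!\,(N)_{2j-i}$. Its expectation is at most $\lambda^j\sum_i\binom jij^i=(j+1)^j\lambda^j$.
\end{proof}

\begin{observation}\label{apx:ball}
Let $k\le n$, and let $V(h)$ be the number of strings in $\{0,1\}^{n-k}$ of weight at most $h$. For every set of at most $2^k$ strings in $\{0,1\}^n$, at most $2^kV(3(h+k))$ strings are within $h$ bit changes of it.
\end{observation}
\begin{proof}
If $3(h+k)>n-k$, the bound is $2^n$. Otherwise $\binom{n-k}{i+1}\ge2\binom{n-k}i$ for all $i<h+k$. So $V(i+1)\ge2V(i)$ in this range, and $V(h+k)\ge2^kV(h)$. A ball of radius $h$ in $\{0,1\}^n$ has at most $2^kV(h)$ strings. The count is therefore at most $2^k\cdot2^kV(h)\le2^kV(h+k)$.
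\end{proof}

\end{document}
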